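\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\ve}{\varepsilon}
\newcommand{\II}{\mathrm{II}}

\begin{document}

\title[Optimal mean curvature bounds]{Optimal mean curvature bounds from volume growth, with applications to scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
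Bi and Zhu proved that a complete manifold of sublinear lower volume growth has a mean-concave exhaustion. We determine, for every rate of volume growth and in every dimension, exactly which radial upper bounds on the mean curvature of an exhaustion it implies. No curvature hypothesis is made. As an application, we show that an open manifold of dimension at least three carries a complete metric with nonnegative scalar curvature and sublinear lower volume growth if and only if it carries a complete metric of uniformly positive scalar curvature. On all other manifolds we obtain the sharp lower bound for the volume growth under subcritical quadratic decay of the scalar curvature.
\end{abstract}

\maketitle

\section{Introduction}

On a rotationally symmetric manifold, the mean curvature of the distance spheres is the logarithmic derivative of their area. Without symmetry or curvature bounds, volume gives no pointwise control of these spheres. It may still control better chosen hypersurfaces. Bi and Zhu \cite[Theorem 1.2]{BZ} showed that a complete manifold with
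$$\liminf_{r\to\infty}\frac{\vol B_r(p)}{r}=0,$$
a condition called \emph{sublinear lower volume growth}, is exhausted by smooth bounded domains with mean-concave boundary. From this they derived an analogue of the Calabi--Yau linear growth theorem for nonnegative scalar curvature, in dimensions at most seven and under a topological hypothesis. Their work suggests the following.

\begin{question}
What is the best bound on the mean curvature of an exhaustion that follows from a given volume growth? On which manifolds does nonnegative scalar curvature force at least linear growth?
\end{question}

We answer both parts in all dimensions.

Throughout, $M$ is a connected non-compact $n$-manifold whose boundary is compact and possibly empty. Given a metric, we fix $p\in M$ and write $r=\dist(p,\cdot)$ and $B_t=\{r<t\}$. A \emph{domain} is a relatively compact open set $U\supset\partial M$ whose frontier $\partial U$ is a smooth hypersurface. An \emph{exhaustion} is a sequence of domains $U_1\Subset U_2\Subset\cdots$ covering $M$. The mean curvature of $\partial U$ is $H=\ddiv_{\partial U}\nu$, with $\nu$ pointing out of $U$. We write $R$ for scalar curvature and PSC for positive scalar curvature.

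\subsection{Mean curvature of exhaustions}
For a continuous function $h:[0,\infty)\to\mathbb R$ put
$$A_h(t)=\exp\int_0^th(s)\,ds,\qquad V_h(t)=\int_0^tA_h(s)\,ds.$$
Up to a constant factor, these are the area and volume functions of a warped product whose slices have mean curvature $h$. Our main theorem is the following.

\begin{theorem}\label{Thm: main}
Let $n\geq2$ and let $h:[0,\infty)\to\mathbb R$ be continuous.
\begin{enumerate}
\item[(i)] Suppose that $h(t)\geq0$ for all large $t$. If $(M^n,g)$ is complete and
$$\liminf_{t\to\infty}\frac{\vol B_t}{V_h(t)}=0,$$
then $M$ has an exhaustion $\{U_l\}$ with $H<h(r)$ at every point of every $\partial U_l$.
\item[(ii)] For such $h$ and any $\ve>0$, some complete metric on $\mathbb R^n$ has $\vol B_t\leq\ve V_h(t)$ for all large $t$ and admits no exhaustion with $H\leq h(r)$.
\item[(iii)] Suppose that $h(t)<0$ for arbitrarily large $t$. For any continuous $w:[0,\infty)\to(0,\infty)$, some complete metric on $\mathbb R^n$ has $\vol(\mathbb R^n\setminus B_t)\leq w(t)$ for all $t\geq0$ and admits no exhaustion with $H\leq h(r)$.
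\end{enumerate}
\end{theorem}

Together the three parts give a classification.

\begin{corollary}
Let $v$ be a positive nondecreasing function. The bound $\vol B_t\leq v(t)$ for large $t$ forces an exhaustion with $H<h(r)$ on every complete non-compact $n$-manifold if and only if $h\geq0$ near infinity and $\liminf_{t\to\infty}v(t)/V_h(t)=0$.
\end{corollary}

For example, part (i) yields exhaustions with the following bounds:
\begin{itemize}
\item $H<(\alpha-1)/r$, if $\liminf t^{-\alpha}\vol B_t=0$ for some $\alpha\geq1$;
\item $H<a$, if $\liminf e^{-at}\vol B_t=0$ for some $a>0$;
\item $H<h(r)$ for any given non-integrable $h\geq0$, if $\liminf t^{-1}\vol B_t<\infty$.
\end{itemize}
By part (iii), no decay of the volume improves $H<0$ to a prescribed negative bound.

\begin{remark}
The case $h=0$ of (i) is the theorem of Bi and Zhu, which was preceded in dimensions at most seven by Lott \cite{Lott} and Zhu \cite{Zhu}. For $3\leq n\leq7$, Das \cite{Das2} observed that it suffices to have separating hypersurfaces whose areas tend to zero at infinity. When these areas are only bounded, she obtained exhaustions with $\int H^+\to0$. Her other pointwise results need further hypotheses on the end.
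\end{remark}

\subsection{Applications to scalar curvature}
Our first application identifies the manifolds on which the Calabi--Yau theorem fails for scalar curvature. No orientability or spin condition is needed, and nothing is required along $\partial M$.

\begin{theorem}\label{Thm: equivalence}
For $n\geq3$ the following are equivalent.
\begin{enumerate}
\item[(a)] $M$ has a complete metric with $R\geq0$ and sublinear lower volume growth.
\item[(b)] $M$ has a complete metric with $R>0$ and an exhaustion with $H<0$.
\item[(c)] $M$ has a complete metric with $R\geq1$.
\item[(d)] $M$ has a complete metric of finite volume with $R\geq1$.
\end{enumerate}
If they hold, then $M$ has an exhaustion $\{D_j\}$ such that each $\partial D_j\times S^1$ admits a PSC metric. For $n\leq7$ one can arrange that each $\partial D_j$ admits one.
\end{theorem}

\begin{corollary}\label{Cor: linear}
Let $(M^n,g)$, $n\geq3$, be complete with $R\geq0$. Suppose that for some compact $K$ there is no domain $D\supset K$ such that $\partial D\times S^1$ admits a PSC metric. Then $\liminf t^{-1}\vol B_t>0$.
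\end{corollary}

\begin{corollary}\label{Cor: cylinder}
Let $N$ be closed and connected, of dimension at least four. Then $N\times[0,\infty)$ has a complete metric with $R\geq0$ and sublinear lower volume growth if and only if $N\times S^1$ admits a PSC metric.
\end{corollary}

\begin{remark}
Bi and Zhu \cite[Theorem 1.7]{BZ} prove Corollary \ref{Cor: linear} for $n\leq7$, with $\partial D$ in place of $\partial D\times S^1$. They indicate extensions to higher dimensions using generic regularity, spinors or enlargeability \cite[Remark 1.8]{BZ}. We do not remove the factor $S^1$ for $n\geq8$. That would follow from Rosenberg's $S^1$-stability conjecture \cite[Conjecture 1.24]{Ros}.
\end{remark}

The second application uses Theorem \ref{Thm: main} with $h>0$. Set
$$\kappa=\frac n{n-1},\qquad R_h=-2h'-\kappa h^2.$$
Thus $R_h$ is the scalar curvature of $dt^2+A_h^{2/(n-1)}g_{\rm flat}$.

\begin{theorem}\label{Thm: comparison}
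Let $n\geq3$ and suppose that $M$ has no complete metric with $R\geq1$. Let $h\geq0$ be smooth, with $R_h\geq0$ near infinity and $\int_0^\infty A_h^{-\kappa}=\infty$. If $g$ is a complete PSC metric on $M$ with $R>R_h(r)$ outside a compact set, then
$$\liminf_{t\to\infty}\frac{\vol B_t}{V_h(t)}>0.$$
In particular, if $1\leq\alpha\leq2-\frac1n$ and
\begin{equation}\label{Eq: decay}
r^2R>2(\alpha-1)-\frac n{n-1}(\alpha-1)^2
\end{equation}
outside a compact set, then $\liminf t^{-\alpha}\vol B_t>0$. The exponent $\alpha$ is optimal.
\end{theorem}

\begin{remark}
The constant in \eqref{Eq: decay} increases from $0$ to $\frac{n-1}n$. Wang and Zhu \cite{WZ1,WZ2} proved that, on a manifold without boundary of any dimension $n\geq3$, a complete PSC metric with $\liminf r^2R>\frac{n-1}n$ implies (c). So Theorem \ref{Thm: comparison} covers the whole range between the setting of \cite{BZ} and theirs. Another close predecessor is Das \cite{Das1}, who derived (c) from a PSC metric with an exhaustion by minimal hypersurfaces, for orientable $M$ and $4\leq n\leq7$. The plan of cutting $M$ along necks and rescaling the parts is taken from \cite{Das1,WZ1}.
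\end{remark}

Section \ref{Sec: exhaustion} proves Theorem \ref{Thm: main}(i). The smoothing result needed there is proved in Section \ref{Sec: smoothing}. In Section \ref{Sec: necks} we combine these curvature-free tools with a graph deformation to construct periodic PSC necks. The applications follow in Section \ref{Sec: applications}, and the examples for Theorem \ref{Thm: main}(ii) and (iii) are in the appendix.

\section{Exhaustions with controlled mean curvature}\label{Sec: exhaustion}

A \emph{band} is a compact Riemannian manifold $X$ without closed components, with $\partial X=\partial_-X\sqcup\partial_+X$. A \emph{cut} is an open set $D\supset\partial_-X$ of finite perimeter whose closure misses $\partial_+X$. The perimeter $P(D)$ is taken in the interior of $X$. We use the standard theory of perimeter minimizers as in \cite{Mag}.

The theorem will follow from a local statement.

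\begin{proposition}\label{Prop: cut}
Let $C=\partial_-X\times[0,3]$ be a collar in a band $X$, on which the metric is $\Lambda$-bi-Lipschitz to a fixed product metric $g_0$. There is $c=c(g_0,\Lambda)>0$ with the following property. If some cut $D\supset C$ has $P(D)<c$, then $X$ has a cut with smooth frontier and $H<0$.
\end{proposition}

\subsection{Soap bubbles of small area}
We follow the obstacle argument of \cite[Section 2]{BZ}. It will matter later that its constant depends only on the bi-Lipschitz class of the collar.

\begin{lemma}\label{Lem: no contact}
There is $c=c(g_0,\Lambda)>0$ such that the following holds for all $\delta\in[0,1]$. Let $\Omega\supset\partial_-X\times[0,1]$ minimize $P(\Omega)+\delta\vol\Omega$ under compactly supported changes in $\partial_-X\times(1,3)$. If $P(\Omega)<c$, then $\Omega$ contains a neighborhood of $\partial_-X\times\{2\}$, up to a null set.
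\end{lemma}

\begin{proof}
Choose the representative of $\Omega$ whose frontier is the support of the perimeter measure. Suppose that $x\in\partial\Omega\cap(\partial_-X\times\{2\})$. Let $m(s)$ be the volume of the part of $\Omega$ in the $g_0$-ball of small radius $s$ about $x$. Deleting this part and using the isoperimetric inequality gives $m^{(n-1)/n}\leq C_0(m'+m)$. Hence $m(s)\geq c_0s^n$ for $s\leq s_0$, and the same holds for the complement. The relative isoperimetric inequality then gives $P(\Omega)\geq c$. All constants depend only on $g_0$ and $\Lambda$.

So if $P(\Omega)<c$, then for each component $S$ of $\partial_-X$ the slice $S\times\{2\}$ lies in the interior of $\Omega$ or of its complement. In the second case $\chi_\Omega$ passes from $1$ to $0$ along almost every segment $\{y\}\times[0,2]$. Then $P(\Omega)\geq c(\Lambda)|S|_{g_0}$, which is excluded by decreasing $c$.
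\end{proof}

Singularities will be removed by the next proposition.

\begin{proposition}\label{Prop: smoothing}
Let $\Omega$ be a closed subset of a Riemannian manifold, with compact frontier lying in the interior of the manifold, and let $\delta>0$. Suppose that whenever a small open geodesic ball in the complement of $\Omega$ touches $\partial\Omega$ at $y$, the set $\Omega$ is a smooth closed domain near $y$ with $H(y)\leq-\delta$. Then every neighborhood of $\Omega$ contains the closure of an open set $U\supset\Omega$ with compact smooth frontier and $H<0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{Prop: cut}]
Take $c$ from Lemma \ref{Lem: no contact}, and choose $\delta\in(0,1)$ with $P(D)+\delta\vol D<c$. Let $\tau$ be the distance to $\partial_+X$, and let $C_+=\{\tau\leq2\tau_0\}$ be a smooth collar disjoint from $\overline D$. Choose a smooth function $k\geq\delta$ with $k=\delta$ on $D$ and $k>|\Delta\tau|$ on $C_+$. Let $\Omega$ minimize
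$$P(\Omega)+\int_\Omega k$$
among sets that contain $\partial_-X\times[0,1]$ and miss $\{\tau\leq\tau_0\}$.

The divergence theorem gives $P(\Omega\setminus C_+)\leq P(\Omega)+\int_{\Omega\cap C_+}|\Delta\tau|$. Therefore $\Omega\cap C_+$ is null. Comparison with $D$ gives $P(\Omega)<c$, so Lemma \ref{Lem: no contact} applies. It follows that the frontier of
$$\Omega'=\overline\Omega\cup(\partial_-X\times[0,2])$$
is a part of $\partial\Omega$ that touches neither obstacle.

If a ball touches $\Omega'$ from outside at $y$, then every tangent cone at $y$ is a minimizing cone contained in a half-space, and so is a half-space. Thus $y$ is a regular point, and $H(y)=-k(y)\leq-\delta$. Now apply Proposition \ref{Prop: smoothing} to $\Omega'$.
\end{proof}

\subsection{Choice of a weight}
We use the following standard approximation, obtained by mollification and a partition of unity (compare \cite{GW}). For any positive continuous function $\ve(x)$ there is a smooth function $\rho$ on the interior of $M$ with
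\begin{equation}\label{Eq: rho}
|\rho-r|\leq\ve(x),\qquad|d\rho|\leq1+\ve(x).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Thm: main}(i)]
Changing $h$ on a bounded interval affects neither the hypothesis nor the conclusion, so assume $h\geq0$. Then $V_h\to\infty$. Choose a smooth $\tilde h\geq0$ supported in $(0,\infty)$, with $\tilde h<h$ on $\spt\tilde h$ and $\int_0^\infty(h-\tilde h)\leq1$. Put $f=-\int_0^\rho\tilde h$. If $\ve(x)$ in \eqref{Eq: rho} is small enough, then
$$|df|\leq h(r),\qquad|f+\log A_h(r)|\leq2.$$
Consider the metric $\tilde g=e^{2f/(n-1)}g$, which need not be complete. Its area element on hypersurfaces is $e^f$ times that of $g$, and
\begin{equation}\label{Eq: conformal H}
\tilde H=e^{-f/(n-1)}(H+\partial_\nu f).
\end{equation}

Fix a domain $K$ and a collar $C$ of $\partial K$ outside $K$. Let $c$ be the constant of Proposition \ref{Prop: cut} for $(C,\tilde g)$. If $P_{\tilde g}(B_t)\geq c$ for almost all $t\geq t_0$, then the coarea formula gives
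$$\vol B_t\geq\int_{t_0}^tP_g(B_s)\,ds\geq e^{-2}c\,\bigl(V_h(t)-V_h(t_0)\bigr),$$
contrary to the hypothesis. So some $B_t\supset\overline K\cup C$ has $P_{\tilde g}(B_t)<c$.

Take a domain $K'\Supset B_t$ and apply Proposition \ref{Prop: cut} to $(\overline{K'}\setminus K,\tilde g)$. This gives a domain $U\Supset K$ with $\tilde H<0$. By \eqref{Eq: conformal H}, we have $H<|df|\leq h(r)$ on $\partial U$. Since $K$ was arbitrary, the theorem follows.
\end{proof}

\section{Mean-concave smoothing}\label{Sec: smoothing}

Proposition \ref{Prop: smoothing} is a form of Gromov's smoothing theorem \cite{Gro}. Bi and Zhu \cite[Section 3]{BZ} prove that theorem, together with convergence of areas. Since we need only the sign of $H$, we give a short proof. It uses Riemannian convolution \cite{GW} in the way Wu \cite{Wu} used it for partially convex functions.

\begin{proof}[Proof of Proposition \ref{Prop: smoothing}]
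Let $d=\dist(\cdot,\Omega)$, and fix a small $s>0$. Put $\chi(t)=-t^{-2n}$ and $\phi=\chi\circ d$.

\medskip\noindent\textbf{Claim.} There are $c,C>0$ such that, at each $x$ with $s\leq d(x)\leq4s$, the function $\phi$ is touched from above by a smooth function $\psi$ satisfying
\begin{equation}\label{Eq: support}
|d\psi|\leq C,\qquad\nabla^2\psi\leq Cg,\qquad\tr_E\nabla^2\psi\leq-c
\end{equation}
at $x$, for every hyperplane $E$ in the tangent space.

\medskip
Let $y\in\Omega$ be a nearest point to $x$. Then $\partial\Omega$ is smooth near $y$. Choose a small hypersurface $S\subset\Omega$ tangent to $\partial\Omega$ at $y$, with $\II_S=\II_{\partial\Omega}+\frac\delta{2n}g$ there. The index form of the segment from $y$ to $x$ is nonnegative for $\partial\Omega$. Passing to $S$ adds $\frac\delta{2n}|J(0)|^2$, and the short segment has no conjugate points. So $S$ has no focal point on the closed segment.

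The normal distance $\bar d$ from $S$ is therefore smooth near the segment. Near $x$ we have $d\leq\bar d\leq\dist(y,\cdot)$, with equality at $x$. The eigenvalues of $\nabla^2\bar d(x)$ are $0$, in the direction of $\nabla\bar d$, and $k_1,\dots,k_{n-1}$. Since $H_S(y)\leq-\delta/2$, the Riccati equation and comparison with $\dist(y,\cdot)$ give, for small $s$,
$$\sum k_i\leq-\delta/4,\qquad k_i\leq2/d.$$
Put $\psi=\chi\circ\bar d$. Its Hessian has eigenvalues $\chi''=-(2n+1)\chi'/d$ and $\chi'k_i$. Any $n-1$ of them have sum at most $\max\{-\delta\chi'/4,\,-5\chi'/d\}$. This proves the claim.

Let $\zeta\geq0$ be a radial mollifier, and define the smooth function
$$\phi_\ve(x)=\int_{|v|\leq1}\phi(\exp_x\ve v)\,\zeta(v)\,dv$$
near $\{2s\leq d\leq3s\}$. A local orthonormal frame exhibits $\phi_\ve$ as an average of functions $\phi\circ\Phi$, where the local diffeomorphisms $\Phi$ are $O(\ve)$-close to the identity in $C^2$.

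Fix $x$ and orthonormal vectors $e_1,\dots,e_{n-1}$ at $x$. Let $\psi$ be the support function at $\Phi(x)$. The form $Cg-\nabla^2\psi$ is nonnegative, so
$$\sum_i(Cg-\nabla^2\psi)(d\Phi\,e_i,d\Phi\,e_i)\geq(1-O(\ve))\bigl((n-1)C+c\bigr).$$
Hence $\sum_i\nabla^2(\psi\circ\Phi)(e_i,e_i)\leq-c/2$ for small $\ve$. It follows that the quotients
$$t^{-2}\sum_i\bigl[\phi\circ\Phi(\exp_xte_i)+\phi\circ\Phi(\exp_x(-te_i))-2\phi\circ\Phi(x)\bigr]$$
have upper limit at most $-c/2$ as $t\to0$. They are also uniformly bounded above, because \eqref{Eq: support} makes the functions $\phi\circ\Phi$ uniformly semiconcave. By Fatou's lemma, $\sum_i\nabla^2\phi_\ve(e_i,e_i)\leq-c/2$.

Take a regular value $b$ of $\phi_\ve$ close to $\chi(5s/2)$. For small $\ve$, the set
$$U=\{d\leq2s\}\cup\{2s\leq d\leq3s,\ \phi_\ve<b\}$$
is open and has smooth frontier, on which $H=|d\phi_\ve|^{-1}\tr_{T\partial U}\nabla^2\phi_\ve<0$.
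\end{proof}

\section{Periodic necks}\label{Sec: necks}

From now on $n\geq3$, until the appendix. Recall that $\kappa=n/(n-1)$.

\begin{definition}
A band $X$ with $R>0$ is a \emph{Riccati band} if there is $\mu\in C^\infty(X)$ with
$$R+\kappa\mu^2-2|d\mu|>0\text{ on }X,$$
$$\mu>\max\{H,0\}\text{ on }\partial_-X,\qquad\mu<\min\{H,0\}\text{ on }\partial_+X.$$
Here $H$ is computed with the normal pointing into $X$ along $\partial_-X$, and out of $X$ along $\partial_+X$.
\end{definition}

This section proves the following result.

\begin{proposition}\label{Prop: necks}
Let $g$ be a PSC metric on $M$. Suppose that for every compact $K$ there are domains $K\subset U\Subset U'$ such that $\overline{U'}\setminus U$ is a Riccati band with $\partial_-=\partial U$. Then $M$ has a complete metric of finite volume with $R\geq1$, and an exhaustion $\{D_j\}$ as in Theorem \ref{Thm: equivalence}.
\end{proposition}

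\subsection{Weighted pieces}
For a smooth function $f$ we use Perelman's weighted scalar curvature and the weighted mean curvature
$$R^f=R-2\Delta f-|df|^2,\qquad H^f=H+\partial_\nu f.$$
A \emph{piece} is a compact Riemannian manifold $Q$ with a weight $f$ such that $R^f>0$. With $\nu$ outward, integration by parts gives
\begin{equation}\label{Eq: identity}
\begin{split}
&\int_Q(4|d\phi|^2+R\phi^2)+2\int_{\partial Q}H\phi^2\\
&\qquad=\int_Q\bigl(|2d\phi-\phi\,df|^2+R^f\phi^2\bigr)+2\int_{\partial Q}H^f\phi^2.
\end{split}
\end{equation}
A gluing of pieces by an isometry between boundary components is \emph{admissible} if the two outward weighted mean curvatures have nonnegative sum. The weights need not agree.

Fix a smooth convex function $\omega_1$ that equals $\max\{t,0\}$ for $|t|\geq1$, and put $\omega_\delta(t)=\delta\omega_1(t/\delta)$. In Fermi coordinates at a gluing, the metric has the form $dt^2+g_t+\max\{t,0\}k_t$ with $g_t$ and $k_t$ smooth. We smooth it by replacing $\max\{t,0\}$ with $\omega_\delta(t)$, in the spirit of Miao \cite{Miao}. Write
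$$\mathcal L=-a\Delta+R,\qquad a=\frac{4(n-1)}{n-2}>4.$$

\begin{lemma}\label{Lem: coercive}
Let $N$ be built by admissible gluings from possibly infinitely many pieces, with only finitely many types of pieces and gluings. If the smoothing parameter of each type of gluing is small enough, then there is $c>0$ with $\int_N\phi\mathcal L\phi\geq c\|\phi\|_{H^1}^2$ for all $\phi\in C_c^\infty(N\setminus\partial N)$.
\end{lemma}

\begin{proof}
Let $H_1,H_2$ be the outward mean curvatures at a gluing hypersurface $S$. Summing \eqref{Eq: identity} over the pieces gives
$$\sum_Q\int_Q(a|d\phi|^2+R\phi^2)+2\sum_S\int_S(H_1+H_2)\phi^2\geq2c\|\phi\|^2_{H^1}.$$
On $\{|t|\leq\delta\}$ the smoothed metric differs from the original one by $O(\delta)$. Its scalar curvature there is
$$-\omega_\delta''\tr k_0+O(1)=2(H_1+H_2)\,\omega_\delta''+O(1),$$
where $\omega_\delta''\geq0$ has integral one. For bounded $q$ on $S$, the function $t\mapsto\int_Sq\,\phi(\cdot,t)^2$ has $C^{1/2}$-norm at most a constant times $\|\phi\|_{H^1}^2$, the latter norm being taken on a fixed collar. So smoothing changes the quadratic form by $O(\sqrt\delta)\|\phi\|^2_{H^1}$.
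\end{proof}

\subsection{Stretching a Riccati band}
We replace a band by a tall graph over it. The natural weight preserves the volume, so the graph contains cuts of very small weighted area, and Proposition \ref{Prop: cut} applies to it. The curvature identity is the one behind the Jang equation method of Schoen and Yau \cite{SY81}; for a recent weighted version see \cite[Appendix B]{Ahat}. The gradient estimate follows Korevaar \cite{Kor}.

\begin{proposition}\label{Prop: graph}
Let $(X,g)$ be a Riccati band and let $\ve>0$. There are a metric $\hat g$ and a weight $f$ on $X$ with $\hat R^f>0$ and the following properties.
\begin{enumerate}
\item[(1)] The metrics $\hat g$ and $g$ induce the same metric on $\partial X$, and $\hat H^f\geq H-\ve$ there, for the outward normals.
\item[(2)] There is a smooth cut with $\hat H^f<0$, and another with $\hat H^f>0$.
\item[(3)] If $n\leq7$, there is a smooth cut whose frontier is stationary and stable for the weighted area $\int e^f$.
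\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: the equation.}
Choose $\delta\in(0,1)$ such that $R+\kappa y^2-2|d\mu|>0$ whenever $|y-\mu|\leq\delta$. Put $m=\max|\mu|+1$. For $T\geq0$ and a large number $K$, define
$$F(x,t)=\mu-\omega_\delta(\mu-m-Kt)+\omega_\delta\bigl(K(t-T)-m-\mu\bigr).$$
Then $\partial_tF\geq0$, and $F=\mu$ for $0\leq t\leq T$. Also $F=-m$ at $t=-2m/K$, and $F=m$ at $t=T+2m/K$. We have $d_xF=\theta\,d\mu$ with $0\leq\theta\leq1$, and $|F-\mu|\leq\delta$ wherever $\theta\neq0$. Since $R>0$, it follows that
\begin{equation}\label{Eq: F}
R+\kappa F^2-2|d_xF|>0.
\end{equation}
With $W=\sqrt{1+|du|^2}$, we will solve
\begin{equation}\label{Eq: PDE}
\mathcal H[u]:=\ddiv\frac{\nabla u}W=F(x,u),\qquad u|_{\partial_-X}=0,\quad u|_{\partial_+X}=T.
\end{equation}
The substitution $(u,\mu)\mapsto(T-u,-\mu)$ exchanges the two ends. So we give boundary arguments only at $\partial_-X$.

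The graph of $u$ in $X\times\mathbb R$ has metric $\hat g=g+du^2$. Its mean curvature for the normal $\mathbf n=(\nabla u,-1)/W$ is $\mathcal H=\mathcal H[u]$. Put $\Theta=1/W$. The Jacobi equation for vertical translation is
\begin{equation}\label{Eq: Jacobi}
-\frac{\hat\Delta\Theta}\Theta=|\II|^2+\Ric(\mathbf n,\mathbf n)+\frac{\langle du,d\mathcal H\rangle_g}W.
\end{equation}
Moreover $\hat\Delta u=\mathcal H\Theta$ and $|du|_{\hat g}^2=1-\Theta^2$.

\medskip\noindent\textbf{Step 2: estimates and existence.}
All constants in this step are independent of $T$ and of large $K$. The maximum principle gives $-2m/K\leq u\leq T+2m/K$, and so $|\mathcal H|\leq m$.

Let $\tau$ be the distance to $\partial_-X$. For $b=b(\tau)$ we have $\mathcal H[b]=q'+q\Delta\tau$, where $q=b'/\sqrt{1+b'^2}$. On $\{\tau\leq K^{-1/2}\}$ the function
$$b_-=2m(\tau^2-2K^{-1/2}\tau)$$
satisfies $\mathcal H[b_-]>2m$. It lies below $u$ at both ends of this collar, hence on all of it. Thus
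\begin{equation}\label{Eq: slope}
\partial_\tau u\geq-4mK^{-1/2}\quad\text{on }\partial_-X.
\end{equation}

For an upper barrier, choose $c_1,\tau_0\in(0,1)$ such that $\mu\geq\max\{\Delta\tau,0\}+c_1$ on the smooth collar $\{\tau\leq\tau_0\}$. Define $b_+$ by
$$b_+(0)=0,\qquad q=1-\frac{c_1}{4\tau_0}(\tau_0-\tau)^2.$$
Then $b_+$ increases to $+\infty$ as $\tau\to\tau_0$, and $\mathcal H[b_+]<\mu\leq F(x,t)$ for $t\geq0$. So $u-b_+$ has no positive maximum, and
\begin{equation}\label{Eq: height}
u\leq b_+\quad\text{on }\{\tau<\tau_0\}.
\end{equation}
In particular $W\leq C$ on $\partial X$.

Since $\partial_tF\geq0$, equation \eqref{Eq: Jacobi} gives $\hat\Delta\Theta\leq C\Theta$. At an interior maximum of $e^{-\lambda u}/\Theta$ we therefore have
$$\lambda^2(1-\Theta^2)-\lambda\mathcal H\Theta\leq C.$$
For a fixed large $\lambda$ this forces $\Theta\geq1/2$. Using also the symmetry, we obtain
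\begin{equation}\label{Eq: gradient}
W\leq C\exp\bigl(\lambda\min\{u,T-u\}\bigr).
\end{equation}

Existence now follows by the continuity method in two stages. First take $T=0$ and the right-hand sides $\sigma F+(1-\sigma)Kt$, $0\leq\sigma\leq1$, starting from $u=0$. Here $|u|\leq2m/K$ and $|\mathcal H|\leq2m$. So $\pm b_-$ are barriers, and the gradient estimate holds as above. Then increase $T$. In both stages the linearized Dirichlet problem is invertible, because the right-hand side is nondecreasing in $t$. The $C^1$ bounds give $C^{2,\gamma}$ bounds \cite[Chapters 6 and 13]{GT}. So \eqref{Eq: PDE} has a smooth solution.

\medskip\noindent\textbf{Step 3: curvature.}
Put $f=\log\Theta$ and $s=|du|/W$, so that $s^2+\Theta^2=1$. The Gauss equation and \eqref{Eq: Jacobi} give
$$\hat R^f=R+\mathcal H^2+|\II|^2+|df|^2_{\hat g}+\frac{2\langle du,d\mathcal H\rangle_g}W.$$
Take a $\hat g$-orthonormal frame with $\hat\nabla u=se_1$. Then $e_1\Theta=-s\II_{11}$, and the Cauchy--Schwarz inequality gives
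$$|\II|^2+|df|_{\hat g}^2\geq\Theta^{-2}\II_{11}^2+\sum_{i\geq2}\II_{ii}^2\geq\frac{\mathcal H^2}{n-1+\Theta^2}.$$
Since $\Theta^2\leq2(1-s)$, we have
$$1+\frac1{n-1+\Theta^2}\geq\kappa-\frac{\Theta^2}{(n-1)^2}\geq\kappa s.$$
By \eqref{Eq: F} and $\partial_tF\geq0$, it follows that
$$\hat R^f\geq(1-s)R+s\bigl(R+\kappa F^2-2|d_xF|\bigr)>0.$$

\medskip\noindent\textbf{Step 4: the boundary.}
The induced metrics on $\partial X$ agree because $u$ is locally constant there. The field $\xi=\partial_\tau/\sqrt{1+u_\tau^2}$ is $\hat g$-unit and is normal to $\partial_-X$. Since $e^fd\!\vol_{\hat g}=d\!\vol_g$, the weighted mean curvature for $\xi$ equals $\ddiv_g\xi$. Write $H=\Delta\tau$ on $\partial_-X$. There \eqref{Eq: PDE} reads $u_{\tau\tau}/W^3+Hu_\tau/W=\mu$, and so
$$\ddiv_g\xi-H=\frac HW-\frac{u_\tau u_{\tau\tau}}{W^3}-H=(W-1)H-\mu u_\tau.$$
If $u_\tau\geq0$, this is nonpositive, because $0\leq W-1\leq u_\tau$ and $\mu>\max\{H,0\}$. Otherwise it is at most $CK^{-1/2}$, by \eqref{Eq: slope}. Reversing the normal proves (1) for large $K$.

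\medskip\noindent\textbf{Step 5: cuts.}
Let $\tilde g=e^{2f/(n-1)}\hat g$. By \eqref{Eq: height}, \eqref{Eq: gradient} and symmetry, $\tilde g$ is bi-Lipschitz to $g$ on fixed collars of $\partial_\pm X$, uniformly in $T$. The metrics $g$ and $\hat g$ agree on the level sets of $u$. So the coarea formula gives
$$\int_0^T|\{u=t\}|_{\tilde g}\,dt\leq\int_X\frac{|du|}W\,d\!\vol_g\leq\vol_gX.$$
Hence some regular value $t\in[T/3,2T/3]$ has $|\{u=t\}|_{\tilde g}\leq3\vol_g(X)/T$. For large $T$, the cut $\{u<t\}$ contains the first collar and its closure misses the second.

Apply Proposition \ref{Prop: cut} to $\tilde g$, once as stated and once with the two ends exchanged. By \eqref{Eq: conformal H}, this proves (2).

For (3), minimize $P_{\tilde g}$ among sets that contain the third of the first collar adjacent to $\partial_-X$ and miss the third of the second collar adjacent to $\partial_+X$. Lemma \ref{Lem: no contact} applies to the minimizer at one end and to its complement at the other. So the part of its frontier between the two slices $\partial_\pm X\times\{2\}$ bounds a cut and touches no obstacle. It is stationary and stable, and it is smooth for $n\leq7$.
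\end{proof}

\subsection{Construction of the necks}
We will use the surgery theorem of Gromov--Lawson \cite{GL} and Schoen--Yau \cite{SY79}. It states that a PSC metric extends over a surgery of codimension at least three, after a change in an arbitrarily small neighborhood of the surgery sphere. Juxtaposition denotes composition of cobordisms, and $Z^*$ denotes the reverse of $Z$.

\begin{lemma}\label{Lem: double}
Let $Z$ be obtained from $\Sigma\times[0,1]$ by attaching handles of index at least three. Then $ZZ^*$ can be turned into $\Sigma\times[0,1]$, relative to its boundary, by interior surgeries of codimension at least three.
\end{lemma}

\begin{proof}
The last handle $D^k\times D^{n-k}$ and its mirror image form a copy of $D^k\times S^{n-k}$. Replacing it by $S^{k-1}\times D^{n-k}\times[0,1]$ is a surgery of codimension $k$. The result is the double of $Z$ with that handle removed. Now use induction.
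\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: necks}]
\textbf{Step 1: blocks that can be repeated.}
Choose successive disjoint Riccati bands $X_1,X_2,\dots$ going to infinity. On each of the complementary compact regions, choose a weight with positive outward derivative, so small that $R^f>0$. Apply Proposition \ref{Prop: graph} to each $X_i$, with a small enough $\ve_i$. This presents $M$ as an admissible union of pieces.

We will find an exhaustion with frontiers $S_j$, and for each $j$ a cobordism $E_j$ from $S_j$ to itself. It will be an admissible union of pieces, and inserting any number of copies of $E_j$ at $S_j$ will involve only admissible gluings.

\smallskip
\emph{Case $n\geq8$.} Let $S_j\subset X_{2j-1}$ be the frontier of a cut with $H^f<0$. Let $Z_j$ be the region between $S_j$ and the frontier of a cut in $X_{2j}$ with $H^f>0$. Both ends of $Z_j$ have positive outward weighted mean curvature. So $E_j=Z_jZ_j^*$ is as required.

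\smallskip
\emph{Case $n\leq7$.} Let $S=S_j\subset X_j$ be given by Proposition \ref{Prop: graph}(3). Then $H=-\partial_\nu f$ on $S$. Stability gives a function $w>0$ on $S$ with
$$-\Delta_Sw-\langle\nabla_Sf,\nabla_Sw\rangle\geq\bigl(|\II|^2+\Ric(\nu,\nu)-\nabla^2f(\nu,\nu)\bigr)w.$$
By the Gauss equation, the weight $f+\log w$ on $S$ has weighted scalar curvature at least $R^f+|\II|^2>0$. Let $E_j=S\times[0,1]$, with the product metric and this weight. All weighted mean curvatures at the new gluings vanish. Also $-4\Delta_S+R_S>0$ by \eqref{Eq: identity}. So $S$ admits a PSC metric, by Gauss--Bonnet if $n=3$ and by a conformal change otherwise.

\medskip\noindent\textbf{Step 2: removing the weights.}
Let $Q_j$ be the part of $M$ between $S_{j-1}$ and $S_j$, where $Q_1$ is the part inside $S_1$. Attach a half-infinite chain of copies of $E_j$ along $S_j$, and for $j>1$ one of copies of $E_{j-1}$ along $S_{j-1}$. Call the result $\hat Q_j$. Let $N_j$ be the closed manifold obtained by identifying the two ends of $E_j$.

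Each type of gluing occurs in only finitely many of the manifolds $\hat Q_j$ and $N_j$. So we can choose one smoothing parameter for each type such that Lemma \ref{Lem: coercive} holds on all of them.

On $N_j$ the equation $\mathcal L\phi_j=1$ has a positive solution, which lifts to a periodic function on the chains. On $\hat Q_j$ choose a smooth function $\phi_0$ that equals these periodic functions far out and equals $1$ near $\partial M$. Then $1-\mathcal L\phi_0$ has compact support. By coercivity there is $\psi\in H_0^1$ with $\mathcal L(\phi_0+\psi)=1$. Interior estimates on the chains show that $\psi\to0$ in $C^2$ at infinity.

The negative part of $\phi=\phi_0+\psi$ thus has compact support. Testing the equation against it gives $\phi\geq0$. At a zero of $\phi$ we would have $\mathcal L\phi\leq0$, so $\phi>0$. Cutting off $\psi$ far out preserves $\phi>0$ and $\mathcal L\phi>0$. The conformal factor $\phi^{4/(n-2)}$ now gives a PSC metric on $\hat Q_j$ that is periodic far out.

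The periodic metrics on the chains of $E_j$ in $\hat Q_j$ and $\hat Q_{j+1}$ are the same. So we may truncate and glue. We obtain a PSC metric on
$$M^\sharp=Q_1E_1^{m_1}Q_2E_2^{m_2}\cdots,$$
which is periodic along at least five consecutive blocks of each chain.

\medskip\noindent\textbf{Step 3: restoring the topology.}
For $n\leq7$ we have $M^\sharp\cong M$, and we put $\Sigma_j=S_j$.

For $n\geq8$, order a handle decomposition of $Z_j$ by index. Write $Z_j=Z'Z''$, where $Z'$ contains the handles of index at most two, and let $\Sigma_j$ be the middle level. Seen from $\Sigma_j$, both $Z'$ and $Z''$ have only handles of index at least three. The region $Q_{j+1}$ begins with $Z_j$, and
$$E_j^{m_j}Z_j=Z'\,Y^{m_j}Z'',\qquad Y=Z''(Z'')^*(Z')^*Z'.$$
By Lemma \ref{Lem: double}, surgeries of codimension at least three turn each copy of $Y$ into $\Sigma_j\times[0,1]$. The resulting manifold is diffeomorphic to $M$. We apply the surgery theorem in each copy, in the same way in all copies lying in the periodic part.

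In both cases $M$ now has a PSC metric and an exhaustion $\{D_j\}$ with $\partial D_j=\Sigma_j$. Near $\Sigma_j$ the metric agrees with a periodic PSC metric $g_j$ on $\Sigma_j\times\mathbb R$, of period one in the coordinate $t$. In particular $\Sigma_j\times S^1$ admits a PSC metric.

\medskip\noindent\textbf{Step 4: shrinking.}
Multiply the metric on $\overline{D_j}\setminus D_{j-1}$ by a constant $\lambda_j^2<1$. At $\Sigma_j$ insert a whole number of periods of $\Sigma_j\times\mathbb R$, with metric $e^{2y(t)}g_j$. Here $y$ decreases from $\log\lambda_j$ to $\log\lambda_{j+1}$ and is constant near the ends. There is $\sigma_j>0$, depending only on $g_j$, such that $|y'|,|y''|\leq\sigma_j$ implies
$$R\geq\tfrac12\lambda_j^{-2}\min R_{g_j}$$
on this neck.

Keep $y$ constant for $0\leq t\leq\lambda_j^{-1}\max|dt|_{g_j}$, so that the neck has width at least one. Then let $y'=-\sigma_j$, apart from two transitions of bounded length, until $y$ reaches $\log\lambda_{j+1}$. The neck has volume at most $C_j\lambda_j^{n-1}$, where $C_j$ depends on neither $\lambda_j$ nor $\lambda_{j+1}$.

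If $\lambda_j\to0$ fast enough, the total volume is finite and $R\geq1$. The metric is complete, because a divergent path crosses infinitely many necks.
\end{proof}

\section{Applications}\label{Sec: applications}

\subsection{Volume comparison for scalar curvature}

\begin{lemma}\label{Lem: bands}
Let $h$ be as in Theorem \ref{Thm: comparison}. Let $g$ be a complete PSC metric with $R>R_h(r)$ outside a compact set and an exhaustion with $H<h(r)$. Then $g$ satisfies the hypothesis of Proposition \ref{Prop: necks}.
\end{lemma}

\begin{proof}
Choose $r_0$ with $R>R_h(r)\geq0$ on $\{r\geq r_0\}$. Let $U\supset B_{r_0+1}$ be a member of the exhaustion, and let $r_1>\max_{\overline U}r$. Choose a smooth $\beta>0$ with $R\geq R_h(r)+2\beta(r)$ on $\{r\geq r_0\}$. Solve
$$2\eta'+\kappa\eta^2+R_h+\beta=0,\qquad\eta(r_1)=h(r_1).$$
For $\beta=0$ the solution would be $h$. So after multiplying $\beta$ by a small constant, we may assume that $\eta$ exists on $[r_0,r_1]$. Note that $\eta'<0$.

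The function $z=h-\eta$ satisfies $2z'=\kappa(z^2-2hz)+\beta$. So $z<0$ before $r_1$ and $z>0$ after $r_1$. In the latter range,
$$\bigl(A_h^{-\kappa}/z\bigr)'\leq-\tfrac\kappa2A_h^{-\kappa}.$$
Since $A_h^{-\kappa}$ is not integrable, $\eta$ tends to $-\infty$ at some finite $L>r_1$.

By rescaling and shifting the function in \eqref{Eq: rho}, we get a smooth proper function $\rho$ on $M\setminus U$ with $|d\rho|\leq1$. We can make it as close to $r$ as we wish on $\{\rho\leq L+1\}$, and make $L$ a regular value. Put $X=\{\rho\leq L'\}$ and $\mu=\eta\circ\rho$, with $L'<L$ close to $L$. Then
$$R+\kappa\mu^2-2|d\mu|\geq R-R_h(\rho)-\beta(\rho)>0.$$
On $\partial U$ we have $\eta(r)>h(r)\geq\max\{H,0\}$, and hence $\mu>\max\{H,0\}$. On $\{\rho=L'\}$ the mean curvature stays bounded as $L'\to L$, while $\mu\to-\infty$. So $X$ is a Riccati band.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: comparison}]
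Suppose that $\liminf\vol B_t/V_h(t)=0$. Theorem \ref{Thm: main}(i), Lemma \ref{Lem: bands} and Proposition \ref{Prop: necks} then give a complete metric with $R\geq1$, a contradiction. For \eqref{Eq: decay}, take $h=(\alpha-1)/t$ for $t\geq1$. The integral condition is then exactly $\alpha\leq2-\frac1n$.

For optimality, take $M=\mathbb T^{n-1}\times[1,\infty)$. For any domain $D$, the spin manifold $\partial D\times S^1$ maps to $\mathbb T^n$ with degree one, so it has no PSC metric \cite{GL2}. By Theorem \ref{Thm: equivalence}, proved below, $M$ has no complete metric with $R\geq1$.

For $\alpha>1$, the metric $dt^2+t^{2(\alpha-1)/(n-1)}g_{\rm flat}$ has $t^2R$ equal to the right-hand side of \eqref{Eq: decay}, and volume growth of order $\alpha$. Form a PSC connected sum with a long capped cylinder and put $p$ at its tip. Then $r>t$ near infinity, so \eqref{Eq: decay} holds. Letting $\alpha\downarrow1$ shows that the exponent $1$ is optimal as well.
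\end{proof}

\subsection{Sublinear growth and uniform positivity}
We need Kazdan's deformation \cite{Kaz}. We recall its proof, in order to see that it preserves the volume growth.

\begin{lemma}\label{Lem: Kazdan}
A metric with $R\geq0$ and $\Ric\not\equiv0$ is bi-Lipschitz to a PSC metric.
\end{lemma}

\begin{proof}
If $R\not\equiv0$, take a nonzero compactly supported $q$ with $0\leq q\leq R$. Otherwise replace $g$ by $g-t\chi\Ric$, where $\chi\geq0$ is an interior cutoff with $\chi\Ric\not\equiv0$, and let $q$ be the new scalar curvature. Fix a connected domain $D\supset\spt q$. The first Neumann eigenvalue of $-a\Delta+q$ on $D$ is positive. In the second case this holds for small $t>0$, since its derivative at $t=0$ is the mean of $\chi|\Ric|^2$ over $D$.

Let $\zeta\geq0$ be smooth, nonzero and supported in a connected domain $D'\supset D$. Solve $(-a\Delta+q)u_i=\zeta$ with Neumann conditions on an exhaustion by connected domains containing $D'$. The $u_i$ are positive and uniformly bounded in $H^1$ on each fixed domain. Outside $D'$ they are harmonic, so they lie between their extreme values on $\partial D'$. A subsequence therefore converges to a solution $u_\zeta$, bounded above and below by positive constants.

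Let $\{\zeta_j\}$ be a partition of unity. Put $u=\sum c_ju_{\zeta_j}$, with $c_j>0$ decreasing fast enough. Then $u$ is smooth, is bounded above and below by positive constants, and satisfies $\mathcal Lu>0$. Take the metric $u^{4/(n-2)}g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: equivalence}]
Assume (a). Theorem \ref{Thm: main}(i) with $h=0$ gives a domain $U$ with $H<0$. If $g$ were Ricci-flat, a ray realizing the distance from $U$ would have a focal point, which is impossible. So Lemma \ref{Lem: Kazdan} applies. Completeness and sublinear lower volume growth are bi-Lipschitz invariants, so a second use of Theorem \ref{Thm: main}(i) gives (b).

Under (b), Lemma \ref{Lem: bands} with $h=0$ supplies Riccati bands beyond every compact set.

Under (c), take a smooth proper function $\rho\geq0$ with $|d\rho|\leq1$, and a large $b$ such that $b\pm2\pi$ are regular values. The function $\mu=-\tan\frac{\rho-b}4$ satisfies $2|d\mu|\leq\frac12(1+\mu^2)$. So $\{|\rho-b|\leq2\pi-\ve\}$ is a Riccati band for small $\ve$.

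In both cases Proposition \ref{Prop: necks} gives (d) and the exhaustion $\{D_j\}$. Finally, (d) implies (a) and (c).
\end{proof}

Corollary \ref{Cor: linear} follows at once.

\begin{proof}[Proof of Corollary \ref{Cor: cylinder}]
A PSC metric on $N\times S^1$ lifts, after scaling, to a metric as in (c). This gives (a).

Conversely, (a) gives a domain $D\subset N\times[0,\infty)$ such that $\partial D\times S^1$ admits a PSC metric. We use the bordism form of the surgery theorem (see \cite{EF}). Let $N_0$ and $N_1$ be closed manifolds of dimension at least five that are cobordant with a tangential structure over a space $B$. If $N_1\to B$ is $2$-connected and $N_0$ admits a PSC metric, then so does $N_1$. The tangent bundle of the cobordism $\overline D\times S^1$ is stably pulled back from $N\times S^1$ by the projection. So the theorem applies with $N_0=\partial D\times S^1$ and $B=N_1=N\times S^1$.
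\end{proof}

\appendix
\section{Sharpness of the mean curvature bounds}

Here $n\geq2$. In both examples, the complement of a ball in $\mathbb R^n$ is foliated by spheres with $H>h(r)$. The frontier of any large domain touches a leaf from inside, and so it has $H>h(r)$ at the point of contact. Thus there is no exhaustion with $H\leq h(r)$. We write $g_S$ for the unit round metric on $S^{n-1}$.

\begin{proof}[Proof of Theorem \ref{Thm: main}(ii)]
Choose a smooth $k>h$ with $\int_0^\infty(k-h)\leq1$. Take a smooth metric $dr^2+\varphi(r)^2g_S$ with $\varphi^{n-1}=\delta A_k$ for $r\geq1$. The spheres with $r\geq1$ have $H=k$. Also $\vol B_t\leq C+e\delta|S^{n-1}|V_h(t)$. Since $V_h\to\infty$, it suffices to take $\delta$ small.
\end{proof}

For (iii) we need to lose much area over a short distance, with $H$ almost nonnegative.

\begin{lemma}\label{Lem: block}
Let $0<b<a$ and $\ve>0$. There is a metric on $S^{n-1}\times[0,1]$ that is a round cylinder of radius $a$ near the bottom and of radius $b$ near the top, with the following properties. The slices have $H>-\ve$, the diameter is at most $11a$, and the volume is at most $|S^{n-1}|(a^n+a^{n-1}/\ve)$.
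\end{lemma}

\begin{proof}
Let $\sigma_1(t)$ and $\sigma_2(t)$ be smooth nondecreasing functions that rise from $0$ to $1$ within compact subsets of $(0,\frac12)$ and $(\frac12,1)$ respectively. Let $\theta:S^{n-1}\to[0,1]$ be smooth and onto. Put
$$\varphi=a\,(b/a)^{\theta\sigma_1+(1-\theta)\sigma_2},\qquad u=a-\frac{n-1}\ve\,\partial_t\log\varphi,$$
and take the metric $u^2dt^2+\varphi^2g_S$. The slices have $H=(n-1)\partial_t\log\varphi/u>-\ve$. Integrating $u\varphi^{n-1}$ gives the volume bound.

Each slice has diameter at most $\pi a$. Moreover $u=a$ where $\theta=0$ and $t\leq\frac12$, and also where $\theta=1$ and $t\geq\frac12$. So any two points are joined by a path of length at most $(3\pi+1)a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}(iii)]
Choose $1<r_1<r_2<\cdots$ tending to infinity and $\ell_j\in(0,\frac13)$ such that the intervals $[r_j-3\ell_j,r_j+3\ell_j]$ are disjoint and $h\leq-\ve_j<0$ on the $j$-th one. Choose a smooth $k\geq0$ with $k>h$ that vanishes on each $[r_j-2\ell_j,r_j+2\ell_j]$.

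Start with a thin rotationally symmetric cap of length $r_1$, centered at $p$ and cylindrical near its boundary. Then attach blocks and tubes alternately.

The $j$-th block is given by Lemma \ref{Lem: block} with $\ve=\ve_j$. Its bottom radius $a_j$ is already determined, its top radius $b_j$ is free, and $\min r=r_j$ on its bottom. We will have $11a_j<\ell_j$. Hence $r_j\leq r\leq r_j+\ell_j$ on the block, and its slices satisfy $H>-\ve_j\geq h(r)$.

Let $d_j$ be the minimum of $r$ on the top of this block. The $j$-th tube is
$$ds^2+\varphi(s)^2g_S,\quad d_j\leq s\leq r_{j+1},\qquad\varphi(d_j)=b_j,\quad(n-1)\varphi'/\varphi=k.$$
It is cylindrical near both ends, and $s\leq r\leq s+\pi b_j$ on it. Its top has $\min r=r_{j+1}$ and radius $a_{j+1}\leq C_jb_j$, with $C_j$ independent of $b_j$.

Choose $b_j$ so small that $k(s)>h(r)$ on the tube and $11a_{j+1}<\ell_{j+1}$. We also require that the tube and the next block have total volume at most $2^{-j-1}\min_{[0,r_{j+1}+1]}w$. Choose the cap so that the last two conditions hold for $j=0$, with the cap in place of the tube.

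The resulting metric on $\mathbb R^n$ is smooth. It is complete because $r$ is proper. Summing the volume bounds gives $\vol(\mathbb R^n\setminus B_t)\leq w(t)$.
\end{proof}

\end{document}
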